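# EXACT LOCAL WHITTLE ESTIMATION WITH UNKNOWN INITIAL CONDITIONS

Claude

*Autonomous unpublished manuscript*

The limit theory of exact local Whittle estimation is extended to processes whose initial conditions are unknown. Minimizing the objective function jointly over the memory parameter ($d$), the initial value and a polynomial trend is shown to give a $N(0,\frac14)$ limit for every real $d$ and every bounded optimization interval. This estimator can be inconsistent under more general presample values, even bounded ones. A projected version is shown to retain the $N(0,\frac14)$ limit for all presample values under which the model is defined.

*AMS subject classification.* 62M10.

*Key words and phrases.* Fractional integration, initial conditions, long memory, semiparametric estimation, Whittle likelihood.

## 1. Introduction.

The local Whittle (LW) estimator of the memory parameter has a $N(0,\frac14)$ limit for stationary and invertible series [14]. Shimotsu and Phillips [17] obtained this limit at every value of $d$ with their exact local Whittle (ELW) estimator. Their theorem requires an optimization interval of width at most $\frac92$, and a process that starts at a known level with no presample history (a type II process). In their Remarks 2 and 4 they mention, without proofs, joint minimization over the unknown level and the extension to processes with an infinite stationary past (type I processes).

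Several partial solutions are available. Shimotsu [16] constructs a two-step ELW estimator that allows an unknown mean for $d\in(-\frac12,2)$ and a polynomial trend for $d\in(-\frac12,\frac74)$. The extended LW estimator [1] covers type I processes with $d>-\frac32$, half-integers excepted, and tolerates trends only up to a degree determined by $d$ (see [3]). Tapering [10, 18] removes trends but increases the variance. Blevins [2] surveys these procedures and documents the sensitivity of ELW estimation to the treatment of the mean. In parametric models, arbitrary compact intervals are handled in [9], jointly estimated trends in [8] and presample values, for $d>\frac12$, in [11].

The present paper removes the requirement of known initial conditions. We first show that joint minimization works for every real $d$, every bounded interval and every degree of trend, under both type I and type II mechanisms. This contains the theorems of [17] as a special case, under weaker conditions on the spectrum and bandwidth. We then ask whether presample values can be left completely unrestricted. For the joint estimator they cannot, and we find the bandwidth exponent below which bounded presample values cause inconsistency. For a projected ELW estimator they can. That estimator also accommodates polynomial trends of unknown degree and arbitrary known regressors of polynomial size, with no increase in asymptotic variance.

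The results are asymptotic. The projection uses up a vanishing fraction of the frequency ordinates, but this fraction is substantial in small samples. Finite sample performance is not studied here.

## 2. Estimation with unknown initial conditions.

Let $\pi_k(\gamma)$ be the coefficient of $L^k$ in $(1-L)^\gamma$. For a sequence $y=(y_t)_{t\ge1}$ put
$$\Delta^\gamma y_t=\sum_{k=0}^{t-1}\pi_k(\gamma)y_{t-k},\qquad \nabla y_t=y_{t+1}-y_t,$$
so that $\Delta^\gamma\Delta^{\gamma'}=\Delta^{\gamma+\gamma'}$. Let $\iota=(1,0,0,\dots)$. For fixed integers $p,q\ge0$, let $\mathcal Z$ be the real span of $\Delta^l\iota$, $-p\le l<q$. This space is generated by the polynomials of degree less than $p$ and by dummies for the first $q$ observations. We observe $X_1,\dots,X_n$ from
$$X=\mu_0+\Delta^{-d_0}(u+r),\qquad \mu_0\in\mathcal Z. \tag{1}$$
Here $u_t$ is covariance stationary with mean zero and spectral density $f_u$. The term $\mu_0$ may be random and may depend on $n$. The sequence $r$ carries the presample history. For example, if $\xi=X-\mu_0$ solves the untruncated equation
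$$\sum_{k=0}^\infty\pi_k(d_0)\xi_{t-k}=u_t,\qquad t\ge1, \tag{2}$$
then (1) holds with $r_t=-\sum_{s\ge0}\pi_{t+s}(d_0)\xi_{-s}$.

### 2.1. *Objective function and estimator.*

Let $\lambda_j=2\pi j/n$, and collect the first $m$ ordinates of the discrete Fourier transform in the vector $w[y]$, where
$$w_j[y]=(2\pi n)^{-1/2}\sum_{t=1}^ny_te^{it\lambda_j}.$$
Write $|\cdot|$ for the Euclidean norm. Concentrating the ELW objective function with respect to the scale and $\mu$ gives
$$R(d)=\log\widehat G(d)-\frac{2d}m\sum_{j=1}^m\log\lambda_j,\qquad \widehat G(d)=\frac1m\min_{\mu\in\mathcal Z}\big|w[\Delta^d(X-\mu)]\big|^2 .$$
The inner minimization is a linear regression. Its rank can drop at integer $d$, because $w$ annihilates constants, so $R$ need not attain its infimum. We therefore fix any $-\infty<\Delta_1<\Delta_2<\infty$ and let $\widehat d\in[\Delta_1,\Delta_2]$ be any statistic such that, with probability tending to one,
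$$R(\widehat d)\le\inf_{[\Delta_1,\Delta_2]}R(d)+m^{-2}. \tag{3}$$
The setting of [17] is $p=q=0$ and $r=0$.

### 2.2. *Consistency.*

Write $\|Y\|=(E|Y|^2)^{1/2}$.

ASSUMPTION 1. $f_u(\lambda)\to G_0\in(0,\infty)$ as $\lambda\to0$.

ASSUMPTION 2. $u_t=\sum_{k\ge0}c_k\varepsilon_{t-k}$ with $\sum c_k^2<\infty$. The $\varepsilon_t$ are martingale differences with conditional variance one, and the $\varepsilon_t^2$ are uniformly integrable.

ASSUMPTION 3. $1/m+m/n\to0$.

ASSUMPTION 4. For some $a\in[0,\frac12)$ and $C<\infty$,
$$\|\nabla^kr_t\|\le Cm^at^{-1/2-k},\qquad k=0,1,2,\quad 1\le t\le n+1.$$

Assumptions 1–3 are implied by those of [17]. We need no differentiability of $f_u$, no lower bound on the growth of $m$ and no bound on $\Delta_2-\Delta_1$. Assumption 4 permits any dependence between $r$ and $u$. It is verified for the usual mechanisms in Section 3.

THEOREM 2.1. *Let $X$ satisfy (1) with $d_0\in[\Delta_1,\Delta_2]$. Under Assumptions 1–4, $\widehat d\xrightarrow{p}d_0$.*

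### 2.3. *Asymptotic normality.*

The limit distribution requires stronger conditions.

ASSUMPTION 1′. $f_u(\lambda)=G_0+O(|\lambda|^\beta)$ as $\lambda\to0$, with $G_0\in(0,\infty)$ and $\beta\in(0,2]$.

ASSUMPTION 2′. Assumption 2 holds and $\sup_tE\varepsilon_t^4<\infty$.

ASSUMPTION 3′. $1/m+m^{1+2\beta}/n^{2\beta}\to0$.

ASSUMPTION 4′. Assumption 4 holds with $a<\frac14$.

Unlike [17], we do not require constant conditional third and fourth moments, and Assumption 3′ has no logarithmic factor.

THEOREM 2.2. *Let $X$ satisfy (1) with $d_0\in(\Delta_1,\Delta_2)$. Under Assumptions 1′–4′,*
$$m^{1/2}(\widehat d-d_0)\xrightarrow{d}N(0,\tfrac14).$$

### 2.4. *Arbitrary initial conditions.*

We now dispense with Assumption 4. Call $g$ a *moment sequence* if $g_t=\int_{[0,1]}\rho^{t-1}\,dM(\rho)$ for a finite signed measure $M$, with $0^0=1$. Let $\mathcal A$ be the linear span of all $\Delta^\gamma g$, where $\gamma\in\mathbb R$ and $g$ is a moment sequence. Consider
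$$X=\Delta^{-d_0}u+h+\tau,\qquad h\in\mathcal A\ \text{ a.s.} \tag{4}$$
The unknown random sequence $h$ does not depend on $n$, and no moment or independence condition is placed on it. Proposition 3.3 shows that it can represent any presample history together with any polynomial or power trend.

The term $\tau$ is an unknown linear combination of $k_n\ge0$ known nonrandom regressors, with $\max_{t\le n}|\tau_t|=O(n^C)$ for some $C$. The regressors may depend on $n$ and are otherwise unrestricted.

Divide $\{1,\dots,m\}$ into the blocks $(m2^{-k},m2^{1-k}]$, $k\ge1$, and put $Jy_t=\sum_{k=1}^{t-1}y_{t-k}/k$. For an integer $K$, let $\mathcal V\subset\mathbb C^m$ be the complex span of:

- the vectors that agree on each block with a polynomial in $j$ of degree less than $K$;
- the vectors $w[J^kx]$, where $0\le k<K$ and $x$ is a regressor.

Let $Q$ be the orthogonal projection onto $\mathcal V^\perp$, and let $\widetilde d$ minimize
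$$\widetilde R(d)=\log\big|Qw[\Delta^dX]\big|^2-\frac{2d}{\operatorname{tr}Q}\sum_{j=1}^mQ_{jj}\log\lambda_j$$
over $[\Delta_1,\Delta_2]$. The weights $Q_{jj}$ adjust the Jacobian term for the projection.

ASSUMPTION 5. $(\log n)/K+(1+k_n)K/m\to0$.

For bounded $k_n$, the choice $K=\lceil(m\log n)^{1/2}\rceil$ works whenever $m/\log n\to\infty$. In particular, it works for every bandwidth admitted in [17].

THEOREM 2.3. *Let $X$ satisfy (4) with $d_0\in[\Delta_1,\Delta_2]$, and let Assumption 5 hold. Under Assumptions 1–3, $\widetilde d\xrightarrow{p}d_0$. If $d_0\in(\Delta_1,\Delta_2)$ and Assumptions 1′–3′ hold, then*
$$m^{1/2}(\widetilde d-d_0)\xrightarrow{d}N(0,\tfrac14).$$

REMARK 1. Fitting transients by polynomials in frequency is the idea of the local polynomial method in system identification [13]. Fractional transients are singular at frequency zero, which calls for geometrically shrinking blocks. The approximation on such blocks in Lemma 5.6 is of the kind used in the fast multipole method [6].

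## 3. Generating mechanisms.

Assumptions 1 and 2 are maintained in this section. Write $d_0=l+\delta$ with $l$ an integer and $\delta\in[-\frac12,\frac12)$, and let $V_t=\sum_{k\ge0}\pi_k(-\delta)u_{t-k}$. For $l<0$, the *type I* process is $\xi_t=(1-L)^{-l}V_t$. For $l\ge0$, it is any solution of $(1-L)^l\xi_t=V_t$, $t>l$, with $\xi_1,\dots,\xi_l$ square integrable.

PROPOSITION 3.1. *Let $X=\mu_0+\xi$ with $\mu_0\in\mathcal Z$.*

(a) *If $\xi$ is of type I and $d_0\ge-q-\frac12$, then $X$ has a representation (1) satisfying the bound in Assumption 4. One may take $a=0$ if $\delta\ne-\frac12$, and any $a$ with $\log n=O(m^{2a})$ if $\delta=-\frac12$.*

(b) *If $\xi$ solves (2), $d_0>0$ and $\sup_{s\ge0}\|\xi_{-s}\|<\infty$, then $\|\nabla^kr_t\|\le Ct^{-d_0-k}$ for $k\le2$. Thus $a=0$ is admissible when $d_0\ge\frac12$.*

With $q\ge-\Delta_1-\frac12$ and the bandwidths of [17], Theorems 2.1 and 2.2 therefore cover type I processes at every $d_0$, including half-integers. Bounds of the kind in (a) go back to Robinson [15].

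The next result shows that Assumption 4 cannot be dropped from Theorem 2.1.

PROPOSITION 3.2. *Let $X$ solve (2), with $0<d_0<\frac12$ and $d_0\in(\Delta_1,\Delta_2)$. Let $m=\lfloor n^\nu\rfloor$, $0<\nu<1$.*

(a) *If $\nu>1-2d_0$, then $\widehat d$ is consistent for every bounded sequence of presample values.*

(b) *If $\nu<1-2d_0$, there are nonrandom presample values in $(0,1]$ and $\epsilon>0$ such that $\Pr(|\widehat d-d_0|\le\epsilon)\to0$ for every $p$ and $q$.*

For the common choice $m=\lfloor n^{0.65}\rfloor$, part (b) applies when $0<d_0<0.175$. The estimator $\widetilde d$ has no such limitation.

PROPOSITION 3.3. *The space $\mathcal A$ contains all finitely supported sequences and all powers $t^\gamma$, $\gamma\in\mathbb R$. For every real $d_0$, $\xi-\Delta^{-d_0}u\in\mathcal A$ a.s. in each of the following cases:*

(a) *$\xi$ solves (2), with any presample values for which the series converges a.s.;*

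(b) *$\xi_t=\sum_{k\ge0}\pi_k(-d_0)u^\circ_{t-k}$, where $u_t^\circ=u_t$ for $t\ge1$ and the $u^\circ_t$, $t\le0$, are any values for which the series converges a.s.;*

(c) *$\xi$ is of type I.*

## 4. Proofs.

In Sections 4 and 5, $n$ is sufficiently large. The positive constants $c,C$ do not depend on $n$, $j$, $t$ or on exponents ranging over a fixed compact set. Put
$$z_j=e^{i\lambda_j},\qquad w=w[u],\qquad \theta=d-d_0,\qquad v_j(\theta)=(1-z_j)^\theta w_j,$$
and $\Theta=[\Delta_1-d_0,\Delta_2-d_0]$. Powers are principal values. We use the standard relations
$$\pi_{k+1}(\gamma)-\pi_k(\gamma)=\pi_{k+1}(\gamma+1),\qquad|\pi_k(\gamma)|\le C(k+1)^{-1-\operatorname{Re}\gamma},\tag{5}$$
$$\pi_k(\gamma)=\frac{k^{-1-\gamma}}{\Gamma(-\gamma)}\{1+O(k^{-1})\}\qquad(k\to\infty),\tag{6}$$
$$\pi_k(\gamma)=-\frac{\sin\pi\gamma}{\pi}\int_0^1\rho^{k-\gamma-1}(1-\rho)^\gamma\,d\rho\qquad(-1<\gamma<k).\tag{7}$$

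Uniformity in $\theta$ comes from *Cauchy's formula* in the following way. Suppose a random function is analytic on a fixed open set and has $L^1$ (or $L^2$) norm at most $b$ at each point. Then the suprema of the function and its derivative over a fixed compact subset have norm at most $Cb$.

### 4.1. *Proof of consistency.*

By invariance we may take $\mu_0=0$. Put $y=u+r$ and $\bar\lambda=\exp(m^{-1}\sum_{j\le m}\log\lambda_j)$, so that $\lambda_m/\bar\lambda\to e$. Up to an additive constant, $R(d)$ is the logarithm of
$$F(\theta)=\bar\lambda^{-2\theta}\widehat G(d_0+\theta).$$
Let $U_\kappa(\theta)=\int_\kappa^1(ex)^{2\theta}dx$. It suffices to show, for each $\kappa\in(0,1)$, that
$$F(0)\le G_0+o_p(1),\qquad F(\theta)\ge G_0U_\kappa(\theta)-o_p(1)\quad\text{uniformly on }\Theta.\tag{8}$$
Indeed, $\int_0^1\log(ex)\,dx=0$, so Jensen's inequality gives $\lim_{\kappa\downarrow0}U_\kappa(\theta)>1$ for $\theta\ne0$. The open sets $\{U_\kappa>1\}$ increase as $\kappa\downarrow0$. For each $\epsilon>0$, one of them therefore contains the compact set $\{\theta\in\Theta:|\theta|\ge\epsilon\}$. Consistency then follows from (3) and (8).

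Lemma 5.3 gives $m^{-1}E|w[r]|^2\le Cm^{2a-1}\log m\to0$. Together with Lemma 5.1(b), this proves the first part of (8).

For the second part we discard the lowest frequencies, as in [17]. Let $\sum'$ denote summation over $\kappa m\le j\le m$, and put $|x|_\kappa^2=m^{-1}\sum'|x_j|^2$. Then
$$\sup_\Theta\Big|\,|\lambda_m^{-\theta}v(\theta)|_\kappa^2-G_0\int_\kappa^1x^{2\theta}dx\Big|=o_p(1).\tag{9}$$
Pointwise convergence follows from Lemma 5.1(b). It is uniform because the derivative of the random term is bounded by $C|w|^2_\kappa=O_p(1)$.

Put $\zeta_j=(1-z_j)/(-i\lambda_m)=(j/m)\{1+O(\lambda_m)\}$. For a sufficiently large fixed $N$, let $\mathcal H(d)$ be the complex span, on $\kappa m\le j\le m$, of the vectors
$$(\zeta_j^k),\quad|k|\le N,\qquad\text{and}\qquad w[\Delta^{d+l}\iota],\quad-p\le l<q.$$
By Lemma 5.4(c), uniformly on $\Theta$,
$$\lambda_m^{-\theta}\widehat G(d)^{1/2}\ge\inf_{x\in\mathcal H(d)}|\lambda_m^{-\theta}v(\theta)-x|_\kappa-o_p(1).\tag{10}$$
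It remains to show that the projection of $\lambda_m^{-\theta}v(\theta)$ on $\mathcal H(d)$ is uniformly $o_p(1)$ in the norm $|\cdot|_\kappa$.

Write $d+l=k+\delta$, where $k$ is an integer and $\delta\in[-\frac12,\frac12)$ is common to all $l$. Note that $z_j$ is an affine function of $\zeta_j$. By Lemma 5.5(a), modulo integer powers of $\zeta_j$, the vector $w[\Delta^{d+l}\iota]$ is a multiple of
$$z_j\zeta_j^{k+\delta}\{1+O(|\delta|/m)\}.$$
If $\delta=0$, this vector is redundant. Otherwise subtract $z_j\zeta_j^k$ and divide by $\delta$. Thus $\mathcal H(d)$ is spanned by vectors $\varphi(j/m)+o(1)$, with errors uniform in $j$ and $d$, where $\varphi$ runs over distinct members of the family
$$x^k,\qquad x^k(x^\delta-1)/\delta,\qquad|k|\le N.$$

Interpret $(x^\delta-1)/\delta$ as $\log x$ at $\delta=0$. The Gram matrix of this family in $L^2[\kappa,1]$ is then continuous and nonsingular for $|\delta|\le\frac12$. Hence the Gram matrices of the spanning vectors have eigenvalues bounded away from zero. The projection therefore has norm at most
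$$C\max_\varphi\Big|m^{-1}{\sum}'\varphi(j/m)(j/m)^\theta w_j\Big|+o(1)|w|_\kappa .$$
The functions $\varphi(x)x^\theta$ are uniformly bounded in $C^1[\kappa,1]$. By Lemma 5.1(a), partial sums of the $w_j$ have $L^2$ norm $O(m^{1/2})$. Summation by parts shows that the first term is uniformly $O_p(m^{-1/2})$. Now (9) and (10) give (8). □

### 4.2. *Proof of asymptotic normality.*

Choose $\epsilon>0$ with $2a+22\epsilon<\frac12$ and $[-\epsilon,\epsilon]\subset\Theta$. With $\Psi_{nj}$ as in Lemma 5.5, define, for $-p\le l<q$,
$$\phi_l(\theta)=N_l^{-1}\big(z_j\Psi_{nj}(d_0+\theta+l)\big)_{j\le m},\qquad N_l=\max(1,m^{d_0-\epsilon+l+1/2}).$$
For real $\theta$, the vector $w[\Delta^{d+l}\iota]$ is a real multiple of $\phi_l(\theta)$. The multiple is nonzero unless $d+l=-1$.

Let $mF^*(\theta)$ be the squared distance from
$$Y(\theta)=\bar\lambda^{-\theta}w[\Delta^\theta y]$$
to the real span of the $\phi_l(\theta)$. Then $F^*\le F$ on $[-\epsilon,\epsilon]$, with equality except possibly at one point.

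Use the real inner product $\operatorname{Re}\sum_j\bar x_jx_j'$. Let $W(\theta)$ be the Gram matrix of the $\phi_l(\theta)$, and let $b(\theta)$ be the vector of their inner products with $Y(\theta)$. Lemma 5.5(c) gives $W(\theta)\ge cI$ on $[-\epsilon,\epsilon]$. In particular, $F^*$ is continuous there. With $F_I$ from Lemma 5.2 and $e_j$ from Lemma 5.4(b),
$$mF^*=mF_I+E_1-E_2,$$
where $E_2=b^\top W^{-1}b$ (zero if $p=q=0$) and
$$E_1(\theta)=\sum_{j=1}^m\omega_j(\theta)\big\{2\operatorname{Re}(\bar w_je_j(\theta))+|e_j(\theta)|^2\big\},\qquad\omega_j(\theta)=(|1-z_j|/\bar\lambda)^{2\theta}.$$

Extend $E_1$, $b$ and $W$ analytically to $|\theta|\le2\epsilon$ by replacing each conjugate $\overline{g(\theta)}$ with $\overline{g(\bar\theta)}$. On this disc $|\omega_j|\le Cm^{4\epsilon}$, so Lemma 5.1(a) gives
$$\Big\|\sum_{k\le j}\omega_k\bar w_k\Big\|\le Cm^{4\epsilon}j^{1/2},$$
and likewise with $w_k$ in place of $\bar w_k$. Summation by parts, the Cauchy–Schwarz inequality and Lemma 5.4(b) yield
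$$E|E_1(\theta)|\le Cm^{2a+4\epsilon}\log m.$$
Lemma 5.5(b) gives $|\phi_l(\theta)|\le Cm^{4\epsilon}$ on the disc. The entries of $W$ are therefore $O(m^{8\epsilon})$, and Lemmas 5.1(a) and 5.4(b) give
$$\|b(\theta)\|\le Cm^{6\epsilon}\{1+m^a(\log m)^{1/2}\}\le Cm^{a+7\epsilon}.$$
Applying Cauchy's formula to $E_1$, $b$ and $W$, and using $W\ge cI$ on the real interval, we obtain
$$\sup_{[-\epsilon,\epsilon]}(|E_1'|+|E_2'|)=O_p(m^{2a+22\epsilon})=o_p(m^{1/2}).$$
By Lemma 5.2, for any random $x=o_p(m^{1/2})$,
$$m\{F^*(m^{-1/2}x)-F^*(0)\}=S_nx+2G_0x^2+o_p(1+x^2),\tag{11}$$
where $S_n\xrightarrow{d}N(0,4G_0^2)$.

Put $\widehat x=m^{1/2}(\widehat d-d_0)$ and $x_0=-S_n/(4G_0)$. By continuity, $\inf_\Theta F\le F^*(\theta)$ for every $\theta\in[-\epsilon,\epsilon]$. Hence (3) implies
$$F^*(m^{-1/2}\widehat x)\le F^*(m^{-1/2}x_0)+o_p(m^{-1}).$$
Theorem 2.1 allows us to apply (11) to both sides, which gives
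$$2G_0(\widehat x-x_0)^2\le o_p(1+\widehat x^2).$$
Since $x_0=O_p(1)$, it follows that $\widehat x=x_0+o_p(1)\xrightarrow{d}N(0,\frac14)$. □

### 4.3. *Proof of Theorem 2.3.*

At most $\log_2(m/K)$ blocks have left endpoint at least $K$, and the remaining blocks lie below $2K$. Hence
$$\dim\mathcal V\le K\{\log_2(m/K)+2+k_n\}=o(m),$$
and Lemma 5.2 applies to $Q$. In its notation, $\widetilde R$ is, up to a constant, the logarithm of
$$\widetilde F(\theta)=m^{-1}\lambda_Q^{-2\theta}\big|Qw[\Delta^dX]\big|^2.$$
We have $\max_{t\le n}|u_t|=O_p(n^{1/2})$, and $2^{-K}$ decreases faster than any power of $n$. Apply Lemma 5.6 to the three terms of (4), treating $h$ outcome by outcome. This gives
$$\sup_\Theta\big|\widetilde F^{1/2}-F_Q^{1/2}\big|=o_p(n^{-1}).\tag{12}$$

Let $P_\kappa$ project onto the restriction of $\mathcal V$ to $\kappa m\le j\le m$. Discarding coordinates cannot increase a distance, so
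$$m^{-1}|Qv(\theta)|^2\ge|v(\theta)|_\kappa^2-|P_\kappa v(\theta)|_\kappa^2 .$$
Apply Lemma 5.1(a) along an orthonormal basis of the range of $P_\kappa$. For complex $\theta$ in a compact set,
$$E|P_\kappa\lambda_m^{-\theta}v(\theta)|_\kappa^2\le Cm^{-1}\dim\mathcal V\to0.$$
By Cauchy's formula this projection is uniformly $o_p(1)$ on $\Theta$. From (9), (12) and Lemma 5.2, $\widetilde F$ satisfies (8), and consistency follows.

Under Assumptions 1′–3′, Lemma 5.2 and (12) give (11) with $\widetilde F$ in place of $F^*$. The comparison following (11) completes the proof. □

### 4.4. *Proofs of the propositions.*

PROOF OF PROPOSITION 3.1. Part (b) follows from (5) and Minkowski's inequality.

For (a), let $|\gamma|\le\frac12$. The partial sums of $\sum_k\pi_k(\gamma)e^{ik\lambda}$ are $O(1+|\lambda|^\gamma)$ and converge for $0<|\lambda|\le\pi$. By dominated convergence in the spectral representation, the series defining $V_t$ converges in $L^2$, and so does $u_t=\sum_{k\ge0}\pi_k(\delta)V_{t-k}$. Hence
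$$\Delta^\delta V=u+r^\circ,\qquad r^\circ_t=-\sum_{s\ge0}\pi_{t+s}(\delta)V_{-s}.$$
A sum of $s$ consecutive values of $V$ has variance at most
$$C\int_{-\pi}^\pi\min(s^2,\lambda^{-2})|\lambda|^{-2\delta}f_u(\lambda)\,d\lambda.$$
This is $O(s^{1+2\delta})$ if $\delta>-\frac12$, and $O(\log(s+1))$ if $\delta=-\frac12$. In the first case, summation by parts gives
$$\|\nabla^kr^\circ_t\|\le C\sum_{s\ge0}(t+s)^{-2-\delta-k}(s+1)^{1/2+\delta}\le Ct^{-1/2-k}.$$
In the second case there is an additional factor $\{\log(t+1)\}^{1/2}$.

If $l\ge0$, then $\Delta^l\xi=V+g$, where $g$ is square integrable and supported on $t\le l$. Since $\|\nabla^k\Delta^\delta g_t\|\le Ct^{-1-\delta-k}$, we may take $r=r^\circ+\Delta^\delta g$. If $l<0$, then $\xi-\Delta^{-l}V$ is supported on $t\le-l\le q$ and can be absorbed in $\mu_0$. □

PROOF OF PROPOSITION 3.2. In case (a), Proposition 3.1(b) gives Assumption 4 with $a=(\frac12-d_0)/\nu<\frac12$.

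For (b), define $\alpha$ by $1-2\alpha=\nu(1+2\eta)$. Take $\eta>0$ so small that
$$d_0<\alpha<\tfrac12-\eta,\qquad\eta<\min(\tfrac18,\,d_0,\,\Delta_2-d_0).$$
Set $X_{-s}=\pi_s(\alpha-d_0-1)\in(0,1]$ for $s\ge0$. By (7),
$$r_t=\frac{\sin\pi d_0}\pi\int_0^1\rho^{t-d_0-1}(1-\rho)^{\alpha-1}d\rho .$$
Stirling's series gives $r=c_0\Delta^{\alpha-1}\iota+r'$, where $c_0>0$ and $r'_t=c_1t^{-\alpha-1}+c_2t^{-\alpha-2}+O(t^{-3})$. Thus $r'$ satisfies Assumption 4 with $a=0$.

For real $|\theta|\le\eta$,
$$m^{-1/2}\bar\lambda^{-\theta}w_j[\Delta^dX]=m^{-1/2}\bar\lambda^{-\theta}w_j[\Delta^\theta(u+r')]+c_n(\theta)z_j\Psi_{nj}(\alpha-1+\theta),$$
where $c_n(\theta)\asymp m^{\eta-\theta}$ uniformly. The first vector on the right has norm $O_p(1)$ uniformly, by Lemmas 5.1(a) and 5.4(b) and Cauchy's formula.

Since $\alpha-d_0$ is not an integer, the exponent $\alpha-1+\theta$ differs from every $d+l$. Lemma 5.5(c) therefore gives
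$$F(\theta)^{1/2}\ge cm^{\eta-\theta}-O_p(1),$$
and $\inf_{|\theta|\le\eta/2}F(\theta)\to\infty$ in probability. On the other hand, $\alpha-1+\eta<-\frac12$, so Lemma 5.5(b) gives $F(\eta)=O_p(1)$. The result follows with $\epsilon=\eta/2$. □

PROOF OF PROPOSITION 3.3. The space $\mathcal A$ contains $\iota$. It is invariant under every $\Delta^\gamma$, and hence under the lag $1-\Delta$. It therefore contains all finitely supported sequences. It also contains every $h$ such that $(\nabla^kh_{t+t_0})_{t\ge1}$ is a moment sequence for some $k$ and $t_0$.

For an integer $k>\max(\gamma,0)$, $\nabla^kt^\gamma$ is a multiple of an average of $(t+x)^{\gamma-k}$ over $x\in[0,k]$. This is a moment sequence, because
$$\Gamma(b)(t+x)^{-b}=\int_0^1\rho^{t+x-1}(-\log\rho)^{b-1}d\rho\qquad(b>0).$$

Next suppose that $g_t=\sum_{s\ge0}\pi_{t+s}(\gamma)x_s$ converges for $t\ge1$. If $\gamma$ is a nonnegative integer, $g$ is finitely supported. Otherwise (6) and convergence force $x_s=O(s^{1+\gamma})$. For $k\ge2$ with $\gamma+k>-1$, the series
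$$\nabla^kg_t=\sum_{s\ge0}\pi_{t+s+k}(\gamma+k)x_s$$
then converges absolutely. The integrand in (7) has constant sign, so Fubini's theorem shows that a shift of $\nabla^kg$ is a moment sequence. Thus $g\in\mathcal A$. Taking $\gamma=d_0$ proves (a), and taking $\gamma=-d_0$ proves (b).

For (c), the series
$$\nabla(V-\Delta^{-\delta}u)_t=\sum_{s\ge0}\pi_{t+s+1}(1-\delta)u_{-s}$$
converges absolutely a.s., so $V-\Delta^{-\delta}u\in\mathcal A$ by the same argument. Finally, $\Delta^l\xi-V$ is finitely supported if $l\ge0$, and $\xi-\Delta^{-l}V$ is finitely supported if $l<0$. □

## 5. Technical lemmas.

For a matrix $B$, $\|B\|_k$ is the $\ell^k$ norm of its singular values. We use Macaev's theorem ([5], Chapter III): the strictly lower triangular part $B_-$ of a square matrix satisfies $\|B_-\|_4\le C\|B\|_4$, with $C$ independent of the dimension. Central limit theorems close to Lemma 5.1(c) appear in [4]. We include a proof under the present assumptions.

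LEMMA 5.1. *Let Assumptions 1–3 hold, and let $B$ be nonrandom Hermitian matrices with $\|B\|_2^2=O(m)$.*

(a) *$\|\sum_jx_jw_j\|\le C|x|$ for all $x\in\mathbb C^m$.*

(b) *$w^*Bw=G_0\operatorname{tr}B+o_p(m)$.*

(c) *If Assumptions 1′–3′ hold, $\|B\|_2^2/m\to\sigma^2$ and $\|B\|_\infty=o(m^{1/2})$, then*
$$m^{-1/2}(w^*Bw-G_0\operatorname{tr}B)\xrightarrow{d}N(0,\sigma^2G_0^2).$$

PROOF. Let $Z\in\mathbb R^{2m}$ list the real and imaginary parts of $\sqrt2\,w$, and let $\Sigma$ be its covariance matrix. Write $Z=\sum_{t=1}^n\alpha_tu_t$ and $D(\lambda)=\sum_t\alpha_te^{it\lambda}$. For real $x$, orthogonality of the Fourier vectors gives
$$x^\top\Sigma x=\int_{-\pi}^\pi|x^\top D|^2f_u,\qquad\int_{-\pi}^\pi|x^\top D|^2=|x|^2.$$
Summing geometric series gives
$$|D(\lambda)|^2\le C\lambda_m\lambda^{-2},\qquad2\lambda_m\le|\lambda|\le\pi.\tag{13}$$
For each fixed $\eta>0$, therefore,
$$\|\Sigma-G_0I\|_\infty\le\sup_{0<|\lambda|<\eta}|f_u-G_0|+C_\eta\lambda_m.$$
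Hence $\|\Sigma-G_0I\|_\infty\to0$, which proves (a).

We have $w^*Bw=\frac12Z^\top\widetilde BZ$, where $\widetilde B$ is real symmetric and has each eigenvalue of $B$ twice. Write $Z=T\varepsilon$, so that $TT^\top=\Sigma$. We may treat $T$ as finite. Indeed, sufficiently remote columns have total Hilbert–Schmidt norm below $n^{-2}$, and deleting them changes the quadratic form by $o(1)$ in $L^1$. Thus
$$w^*Bw=\varepsilon^\top A\varepsilon,\qquad A=\tfrac12T^\top\widetilde BT,\qquad\|A\|_k\le C\|B\|_k .$$

Since $\|B\|_1\le m^{1/2}\|B\|_2=O(m)$, the mean is $G_0\operatorname{tr}B+o(m)$. The centered form is
$$\sum_tA_{tt}(\varepsilon_t^2-1)+\sum_t\varepsilon_tY_t,\qquad Y_t=2\sum_{s<t}A_{ts}\varepsilon_s.\tag{14}$$
The second sum has variance at most $2\|A\|_2^2=O(m)$. In the first sum, truncate $\varepsilon_t^2$ at $M$ and center both parts conditionally. Its $L^1$ norm is then at most
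$$M\|A\|_2+2\|A\|_1\sup_tE\big[\varepsilon_t^2I\{\varepsilon_t^2>M\}\big].$$
Uniform integrability gives (b).

For (c), split the integral representing $\Sigma-G_0I$ at $|\lambda|=2\lambda_m$. The inner part has operator norm $O(\lambda_m^\beta)$. By (13), the outer part has trace norm $O(1)$. The mean thus differs from $G_0\operatorname{tr}B$ by
$$O(m\lambda_m^\beta+\|B\|_\infty)=o(m^{1/2}).$$

The columns of $T$ satisfy $|x^\top T_t|\le\int|x^\top D|f_u^{1/2}$. Splitting at $|\lambda|=\eta$ gives
$$|T_t|\le\Big(\int_{-\eta}^\eta f_u\Big)^{1/2}+C_\eta\lambda_m^{1/2},$$
so $\max_t|T_t|\to0$. Consequently,
$$\sum_tA_{tt}^2\le\max_t|T_t|^2\,\|\widetilde BT\|_2^2=o(m),$$
and the first sum in (14) is $o_p(m^{1/2})$.

The second sum is a martingale with conditional variance $\sum_tY_t^2=4\varepsilon^\top A_-^\top A_-\varepsilon$. This quantity has mean
$$2\|A\|_2^2+o(m)=\sigma^2G_0^2m+o(m).$$
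By a decomposition like (14) and Macaev's theorem, its variance is at most
$$C\|A_-\|_4^4\le C\|A\|_\infty^2\|A\|_2^2=o(m^2).$$
Finally, the Hölder and Burkholder inequalities give
$$E|\varepsilon_tY_t|^{8/3}\le(E\varepsilon_t^2Y_t^4)^{2/3}(E\varepsilon_t^4)^{1/3}\le C\|Y_t\|^{8/3}.$$
Since $\|Y_t\|\le2\|A\|_\infty=o(m^{1/2})$ and $\sum_t\|Y_t\|^2=O(m)$, these moments sum to $o(m^{4/3})$. The Lyapunov condition holds, and the martingale central limit theorem ([7], Corollary 3.1) gives (c). □

LEMMA 5.2. *Let $Q=I-P$ be a nonrandom orthogonal projection with $\operatorname{tr}P=o(m)$. Define*
$$\log\lambda_Q=\frac1{\operatorname{tr}Q}\sum_jQ_{jj}\log\lambda_j,\qquad F_Q(\theta)=m^{-1}\lambda_Q^{-2\theta}|Qv(\theta)|^2 .$$
*Under Assumptions 1–3, $\lambda_m/\lambda_Q\to e$ and $F_Q(0)\xrightarrow{p}G_0$. Under Assumptions 1′–3′, $F_Q$ satisfies (11) with $S_n=m^{1/2}F_Q'(0)\xrightarrow{d}N(0,4G_0^2)$.*

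PROOF. Since $0\le P_{jj}\le1$, the Cauchy–Schwarz inequality gives
$$\sum_jP_{jj}\{1+\log^2(j/m)\}=O\{(m\operatorname{tr}P)^{1/2}\}=o(m).\tag{15}$$
This proves the first limit. The second follows from Lemma 5.1(b).

Let $\Lambda$ be diagonal, with
$$\Lambda_{jj}=\log\{i(1-z_j)/\lambda_Q\}=\log(\lambda_j/\lambda_Q)+i\lambda_j/2+O(\lambda_j^2).$$
Then $\Lambda_{jj}=1+\log(j/m)+o(1)$ uniformly, and $mF_Q(\theta)=w^*e^{\theta\Lambda^*}Qe^{\theta\Lambda}w$.

The first derivative at zero has matrix $B=\Lambda^*Q+Q\Lambda$. The definition of $\lambda_Q$ gives $\operatorname{tr}B=O(m\lambda_m^2)=o(m^{1/2})$. By (15),
$$\|B-\Lambda-\Lambda^*\|_2\le2\|P\Lambda\|_2=o(m^{1/2}).$$
Hence $\|B\|_2^2/m\to4\int_0^1(1+\log x)^2dx=4$. Also $\|B\|_\infty=O(\log m)$, so Lemma 5.1(c) gives the limit of $S_n$.

The second derivative has matrix $\Lambda^{*2}Q+2\Lambda^*Q\Lambda+Q\Lambda^2$. Its trace is $4\sum_jQ_{jj}(\operatorname{Re}\Lambda_{jj})^2\sim4m$, and its Hilbert–Schmidt norm is at most $4\|\Lambda\|_4^2=O(m^{1/2})$. Thus $F_Q''(0)\xrightarrow{p}4G_0$. Lastly,
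$$\sup_{|\theta|\le1/4}|F_Q'''(\theta)|\le Cm^{-1}\sum_j(m/j)^{3/4}|w_j|^2=O_p(1).$$
Taylor's formula completes the proof. □

LEMMA 5.3. *Let $M$ be a positive multiple of $n$, and let $\alpha\in[\frac14,\frac74]$. Suppose that $\|\nabla^kg_t\|\le bt^{-\alpha-k}$ for $k\le2$ and $t\le M+1$. Then $H_j=\sum_{t=1}^Mg_tz_j^t$ satisfies, for $j\le m$,*
$$\|H_{j+1}-H_j\|\le Cb\lambda_j^{\alpha-1}/j.$$
*If $\alpha\le\frac34$, then also $\|H_j\|\le Cb\lambda_j^{\alpha-1}$. The same bounds hold for $M=\infty$ when the series converge a.s.*

PROOF. Let $N=\lceil1/\lambda_j\rceil$. Sum by parts twice and use $z_j^M=z_{j+1}^M=1$. This shows that $H_j$ and $H_{j+1}$ are the values at $z_j$ and $z_{j+1}$ of
$$\sum_{t<N}g_tz^t+\frac{g_Nz^N-g_{M+1}z}{1-z}+\frac{\nabla g_Nz^{N+1}-\nabla g_{M+1}z^2+z^2\sum_{t=N}^M\nabla^2g_tz^t}{(1-z)^2}.$$
For $z=e^{i\lambda}$ with $\lambda\in[\lambda_j,\lambda_{j+1}]$, we have $|1-z|^{-1}\le CN$. Term by term, the derivative in $\lambda$ has $L^2$ norm at most $CbN^{2-\alpha}$. Integrating over an interval of length $2\pi/n$ gives the first bound. If $\alpha\le\frac34$, the expression itself has norm at most $CbN^{1-\alpha}$. Fatou's lemma covers $M=\infty$. □

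Part (a) of the next lemma is a form of the identity of Phillips [12]; see [17], Lemma 5.1.

LEMMA 5.4. (a) *For any sequence $y$ and $\operatorname{Re}\theta>-1$,*
$$w_j[\Delta^\theta y]=(1-z_j)^\theta w_j[y]-(2\pi n)^{-1/2}T_j(\theta),$$
*where*
$$T_j(\theta)=\sum_{t\ge1}g_t(\theta)z_j^t,\qquad g_t(\theta)=\sum_{s=0}^{n-1}\pi_{t+s}(\theta)y_{n-s}.$$
*For each integer $l$, there are $b_k$ not depending on $j$, with $|b_k|\le n^C\max_{t\le n}|y_t|$, such that*
$$w_j[\Delta^ly]=(1-z_j)^lw_j[y]+\sum_{|k|\le|l|}b_k(1-z_j)^k.\tag{16}$$

*In the remaining parts, $y=u+r$ and Assumptions 1–4 hold.*

(b) *For complex $|\theta|\le\frac14$, $w_j[\Delta^\theta y]=(1-z_j)^\theta\{w_j+e_j(\theta)\}$, where $e_j$ is analytic and*
$$\|e_j\|\le Cm^aj^{-1/2},\qquad\|e_{j+1}-e_j\|\le Cm^aj^{-3/2}.$$

(c) *There are a fixed $N$ and random $b_k(\theta)$ such that, for each $\kappa\in(0,1)$,*
$$\sup_\Theta\lambda_m^{-\theta}\Big|w[\Delta^\theta y]-v(\theta)-\Big(\sum_{|k|\le N}b_k(\theta)(1-z_j)^k\Big)_j\Big|_\kappa=o_p(1).$$

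PROOF. We have
$$\sum_{t=1}^nz_j^t\Delta^\theta y_t=\sum_{s=1}^ny_sz_j^s\sum_{k=0}^{n-s}\pi_k(\theta)z_j^k .$$
Complete the inner sum to $(1-z_j)^\theta$ and use $z_j^n=1$. This proves the first identity, which also shows that $T_j$ is analytic. At $\theta=1$ it reads
$$w_j[\Delta y]=(1-z_j)w_j[y]+(2\pi n)^{-1/2}z_jy_n.$$
Iteration in either direction gives (16).

For $y=u+r$, Assumptions 1 and 4 give $\|y_n+\dots+y_{n-s}\|\le Cm^a(s+1)^{1/2}$ for $s<n$. Let $-\frac14\le\operatorname{Re}\theta\le\frac54$ and $|\operatorname{Im}\theta|\le1$, and put $\alpha=\frac12+\operatorname{Re}\theta$. Summation by parts and (5) give
$$\|\nabla^kg_t(\theta)\|\le Cm^a\Big\{\sum_{s\ge0}(t+s)^{-\alpha-k-1}+(t+n)^{-\alpha-k}\Big\}\le Cm^at^{-\alpha-k}.$$
Lemma 5.3 therefore applies to $T_j(\theta)$. It also applies to $(2\pi n)^{1/2}w_j[r]$, with $\alpha=\frac12$. Part (b) follows from
$$e_j(\theta)=w_j[r]-(2\pi n)^{-1/2}(1-z_j)^{-\theta}T_j(\theta),$$
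because $(1-z_j)^{-\theta}$ is $O(\lambda_j^{-\operatorname{Re}\theta})$ and has increments $O(\lambda_j^{-\operatorname{Re}\theta}/j)$.

For (c), write $\theta=l+\vartheta$ with $l$ an integer and $0\le\vartheta<1$. By (a), the vector $w[\Delta^\theta y]-v(\theta)$ differs from a combination of integer powers of $1-z_j$ by
$$(1-z_j)^\theta w_j[r]-(2\pi n)^{-1/2}(1-z_j)^l\{T_j(\vartheta)-T_m(\vartheta)\}.$$
For $\kappa m\le j\le m$, Lemma 5.3 gives $\|w_j[r]\|\le Cm^{a-1/2}$. Its increment bound and Cauchy's formula give
$$\Big\|\sup_{0\le\vartheta\le1}n^{-1/2}\lambda_m^{-\vartheta}|T_j(\vartheta)-T_m(\vartheta)|\Big\|\le Cm^{a-1/2}.$$
Since $a<\frac12$, part (c) follows. □

LEMMA 5.5. *Let $\Phi_j(\gamma)=\sum_{k<n}\pi_k(\gamma)z_j^k$, so that $w_j[\Delta^\gamma\iota]=(2\pi n)^{-1/2}z_j\Phi_j(\gamma)$. Since $\Phi_j(-1)=0$, the function*
$$\Psi_{nj}(\gamma)=n^\gamma\Phi_j(\gamma)/(\gamma+1)$$
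*is entire. Put $\Psi_n=(\Psi_{nj})_{j\le m}$. Under Assumption 3, the following hold uniformly for complex $\gamma$ and real $d$ in compact sets.*

(a) *For a fixed $N$, with $\langle\gamma\rangle$ the distance from $\gamma$ to the integers,*
$$\Phi_j(\gamma)=(1-z_j)^\gamma\{1+O(\langle\gamma\rangle/j)\}-\sum_{k=0}^{N-1}\pi_{n-1}(\gamma+k)(1-z_j)^{-k-1}.$$

(b) *$|\Psi_{nj}(\gamma)|\le Cj^{\max(\operatorname{Re}\gamma,-3/4)}$.*

(c) *For a fixed finite set $\mathcal L\subset\mathbb R$ and all real $x_l$,*
$$\Big|\sum_{l\in\mathcal L}x_l\Psi_n(d+l)\Big|\ge c\max_l\big\{|x_l|\max(1,m^{d+l+1/2})\big\}.$$

PROOF. By (5), $\Phi_j(\gamma+1)=(1-z_j)\Phi_j(\gamma)+\pi_{n-1}(\gamma)$. Iterate $N$ times, where $\operatorname{Re}\gamma+N\ge1$ on the compact set. By (6) and the zeros of $1/\Gamma$,
$$|\Phi_j(\gamma+N)-(1-z_j)^{\gamma+N}|\le\sum_{k\ge n}|\pi_k(\gamma+N)|\le C\langle\gamma\rangle n^{-\operatorname{Re}\gamma-N}.$$
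This proves (a). In particular,
$$(\gamma+1)\Psi_{nj}(\gamma)=\{n(1-z_j)\}^\gamma\{1+O(1/j)\}+O(1/j).\tag{17}$$
Part (b) follows directly when $|\gamma+1|\ge\frac14$, and by the maximum principle otherwise.

For (c), first fix $j$. When $\operatorname{Re}\gamma<-1$, (6) and Riemann sums show that $\Psi_{nj}(\gamma)$ converges to
$$\psi_j(\gamma)=\int_0^1\frac{s^{-\gamma-1}-1}{(\gamma+1)\Gamma(-\gamma)}\,e^{2\pi ijs}ds.\tag{18}$$
By (b) and Vitali's theorem, $\Psi_{nj}$ converges locally uniformly on $\mathbb C$ to an entire function $\psi_j$. At $\gamma=-1$, the fraction in (18) becomes $-\log s$.

We claim that the sequences $(\psi_j(\gamma))_{j\ge1}$, for distinct real $\gamma$, are linearly independent over $\mathbb R$. By (17), as $j\to\infty$,
$$\psi_j(\gamma)\sim(-2\pi ij)^\gamma/(\gamma+1)\qquad(\gamma>-1).$$
For $\gamma\le-1$, (17) and the maximum principle give $\psi_j(\gamma)=O(j^{-1+\eta})$ for every $\eta>0$. A vanishing linear combination can therefore involve only exponents $\gamma\le-1$. By (18), it then corresponds to a real function whose Fourier coefficients of nonzero index all vanish, that is, to a constant. The claim follows because $1$, $\log s$ and distinct positive powers of $s$ are linearly independent.

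The open sets $\{(d,x):\sum_{j\le j_0}|\sum_lx_l\psi_j(d+l)|^2>0\}$ increase with $j_0$ and cover the compact set of pairs with $|x|=1$. One of them therefore contains it. Locally uniform convergence now gives
$$\Big|\sum_lx_l\Psi_n(d+l)\Big|\ge c|x|.\tag{19}$$

Next restrict attention to $m/2\le j\le m$. If $\gamma=d+l\ge-\frac34$, then (17) gives, uniformly,
$$\Psi_{nj}(\gamma)=(\gamma+1)^{-1}(-2\pi im)^\gamma\{(j/m)^\gamma+o(1)\}.$$
The Gram matrix of the functions $s^{d+l}$ in $L^2[\frac12,1]$ is uniformly nonsingular. The vectors with $d+l<-\frac34$ have bounded norm by (b). Hence
$$\Big|\sum_lx_l\Psi_n(d+l)\Big|\ge c\max_{d+l\ge-3/4}|x_l|m^{d+l+1/2}-C|x|.$$
Adding a sufficiently large multiple of (19) proves (c). □

LEMMA 5.6. *Let $Q$ and $\tau$ be as in Section 2.4, and let Assumption 3 hold. Uniformly for real $\theta$ in a compact set:*

(a) *for every sequence $y$,*
$$\big|Q\big(w_j[\Delta^\theta y]-(1-z_j)^\theta w_j[y]\big)_j\big|\le2^{-K}n^C\max_{t\le n}|y_t|;$$

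(b) *$|Qw[\Delta^\theta h]|\le2^{-K}n^{C}$ for each $h\in\mathcal A$, where $C$ depends on $h$;*

(c) *$|Qw[\Delta^\theta\tau]|\le2^{-K}n^C$.*

PROOF. Let
$$\Omega=\{z:0<|z|\le2,\ \pi/(2n)\le\arg z\le\pi/2\}.$$
Call a vector *$b$-regular* if it equals $(H(z_j))_{j\le m}$ for a function $H$ that is analytic in the upper half-plane and bounded by $b$ on $\Omega$.

Consider a nonempty block $(s,2s]$, so that $\frac12\le s\le m/2$. The map $x\mapsto e^{2\pi ix/n}$ sends the disc $|x-3s/2|\le s$ into $\Omega$. The block lies in the concentric disc of half that radius. On the block, the Taylor polynomial of $H(e^{2\pi ix/n})$ of degree $K-1$ therefore has error at most $2^{1-K}b$. Hence
$$|Qx|\le2^{1-K}m^{1/2}b\qquad\text{for every $b$-regular vector }x.\tag{20}$$

For $z\in\Omega$ and $\rho\in[0,1]$, we have $3\ge|1-\rho z|\ge\sin(\arg z)\ge1/n$. Thus multiplication by $(1-z_j)^\theta$ preserves regularity, at the cost of a factor $n^C$. Also $(z_j/(1-\rho z_j))_j$ is $2n$-regular.

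For $0\le\vartheta<1$, formula (7) gives $\pi_k(\vartheta)=\int\rho^{k-1}dM_\vartheta(\rho)$ for $k\ge1$, where $M_\vartheta$ has total variation $|\pi_1(\vartheta)|\le1$. In the notation of Lemma 5.4,
$$T_j(\vartheta)=\sum_{s=0}^{n-1}y_{n-s}\int\frac{\rho^sz_j}{1-\rho z_j}\,dM_\vartheta(\rho),$$
which is $2n^2\max_{t\le n}|y_t|$-regular. Write $\theta=l+\vartheta$ and apply (16) and (20). This proves (a).

If $g$ is a moment sequence with measure $M$, then $g$ is bounded and
$$w_j[g]=(2\pi n)^{-1/2}\int\frac{(1-\rho^n)z_j}{1-\rho z_j}\,dM(\rho).$$
Hence $((1-z_j)^{\theta+\gamma}w_j[g])_j$ is $n^C$-regular. Part (a) and (20) give (b) for $h=\Delta^\gamma g$, and linearity gives the general case.

On $\mathbb R^n$ we have $\Delta^\theta=e^{-\theta J}$ and $\|J\|_\infty\le1+\log n$. The first $K$ terms of the exponential series for $w[\Delta^\theta\tau]$ belong to $\mathcal V$. Since $|w[y]|\le|y|$, the remainder has norm at most
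$$|\tau|\sum_{k\ge K}\frac{(|\theta|\,\|J\|_\infty)^k}{k!}\le2^{-K}e^{2|\theta|(1+\log n)}|\tau|.$$
This proves (c). □
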